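\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Finite cyclicity of prevalent analytic families of circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mytheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newenvironment{theorem-proof}[1]
{\medskip\noindent\underline{Proof of Theorem~\ref{#1}} \newline}
{\hfill {$\Box$}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
We prove that for a Haar prevalent analytic function $f$ the number of periodic trajectories of the map $x\mapsto x+2\pi r+af(x) \pmod{2\pi}$ is bounded uniformly over all $r$ and all small $a\ne0$. When the period is large there are exactly two, counted with multiplicity. This was known only infinitesimally, that is, with the smallness of $a$ depending on the period.
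\end{abstract}

\section{Introduction}

The Hilbert--Arnold problem concerns bounds, uniform in the parameter, for the number of limit cycles in a typical family of vector fields, see \cite{Il}. We deal with its analogue for the circle diffeomorphisms
$$
F_{r,a}:x\mapsto x+2\pi r+af(x)\pmod{2\pi},\qquad r\in\R,\quad 0<|a|<a_0 .
$$
The family has \emph{finite cyclicity} if the number of periodic trajectories is bounded on this set of parameters.

Yakobson \cite{Ya} proved finite cyclicity when $f$ is a non-constant trigonometric polynomial. For Baire generic smooth families of circle diffeomorphisms with non-constant rotation number there is no bound. This was pointed out by Kozlovski \cite{Ko} and proved in detail by Shilin \cite{Sh}.

The work closest to ours is \cite{Ko}, where an infinitesimal version of the problem is studied: first the rotation number is fixed, and then $a$ tends to zero. The resulting numbers of attractors turn out to be unbounded for most notions of a typical $f$. The exception is a Haar prevalent analytic $f$, for which at most one attractor of each large period is born. However, the range of $a$ in that theorem shrinks as the period grows, so it gives no bound valid for all $r$ at any fixed $a\neq0$. Here we show that one range of $a$ serves all periods. In particular, a prevalent analytic family has finite cyclicity.

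Several of our tools are borrowed. The random Fourier series and the treatment of very small $a$ follow \cite{Ko}; see also \cite{KH} for probabilistic bounds on periodic points. The distortion estimates are due to Yoccoz \cite{Y1,Y2}. Passages near an almost parabolic point are described by a version of the perturbed Fatou coordinates of Douady, Lavaurs and Shishikura \cite{Do,Shi}. The idea of getting transversality from the fact that a quadratic differential cannot gain mass under push forward goes back to Thurston, Tsujii and Epstein, see \cite{Ep,LSS}.

\section{Statements of results}

\subsection{Prevalence and cyclicity}

Let $S_y=\{z\in\C:|\im z|<y\}$. For $\delta>0$ let $C^\omega_\delta$ be the space of bounded holomorphic $2\pi$-periodic functions on $S_\delta$ which are real on $\R$, with the supremum norm $\|\cdot\|$.

\begin{definition}[\cite{Ch,HSY}]
A Borel subset $P$ of a Banach space is \emph{Haar prevalent} if some compactly supported Borel probability measure gives full measure to every translate of $P$.
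\end{definition}

We work with lifts to $\R$. If $F$ has rotation number $p/q$, always in lowest terms, we put
$$
\Delta=F^q-\id-2\pi p .
$$
The \emph{multiplicity} of a periodic trajectory is the order of $\Delta$ at its points. The total multiplicity is at least two. Indeed, $\Delta'$ is constant along a periodic trajectory, so if its points are simple zeros, there is another zero between any two of them.

\begin{theorem}[{\cite[Theorem 4]{Ko}}]\label{thr:ko}
For a Haar prevalent $f\in C^\omega_\delta$ there is $q_*$ with the following property. For every $q\ge q_*$ there is $a_0(q)>0$ such that for $0<|a|<a_0(q)$ the map $F_{r,a}$ has at most one attracting trajectory of period $q$.
\end{theorem}

\begin{mytheorem}\label{thr:main}
For a Haar prevalent $f\in C^\omega_\delta$ there are $a_0>0$ and $N,q_*\in\N$ such that for all $r\in\R$ and all $0<|a|<a_0$:
\begin{itemize}
\item $F_{r,a}$ has at most $N$ periodic trajectories, counted with multiplicity;
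\item if $F_{r,a}$ has rotation number $p/q$ with $q\ge q_*$, then it has exactly two. Thus it has either one hyperbolic attractor and one hyperbolic repeller, or a single quadratic saddle-node trajectory.
\end{itemize}
\end{mytheorem}

The same proof works in the closure of the trigonometric polynomials in $C^\omega_\delta$. We make no claim for large $a$.

The number two cannot be lowered. Small periods have to be excluded, because all $f$ close to $\sin 2qx$ produce two attractors of period $q$. By \cite[Theorems 1, 3, 5]{Ko}, even the first assertion fails if Haar prevalence is replaced by Baire genericity or cube prevalence, or if $C^\omega_\delta$ is replaced by $C^k$, $2\le k<\infty$.

\subsection{Summary of the proof}

To a map with a periodic trajectory we attach a number $H$, its height. On the real line $|\Delta|$ is at most about $e^{-H}$, and a third trajectory makes it much smaller (Section~\ref{sec:height}). On the other hand, perturbations of $f$ move $\Delta$ at a speed of about $e^{-H}$ (Section~\ref{sec:trans}). So a third trajectory is unlikely. These probabilities cannot simply be added, since infinitely many rotation numbers have nearly the same height. We show in Section~\ref{sec:gates} that huge partial quotients can be cut down without destroying the smallness of $\Delta$. After this few rotation numbers are left, and the Borel--Cantelli lemma applies (Section~\ref{sec:proof}).

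\section{Perturbations of rigid rotation}

Fix $f_0\in C^\omega_\delta$. For $j\ge1$ let $e_j=j^{-2}e^{-\delta j}\cos jz$ and $e_{-j}=j^{-2}e^{-\delta j}\sin jz$, and put
$$
f=f_\omega=f_0+\sum_{j\ne0}\omega_je_j ,
$$
where the $\omega_j$ are independent and uniform on $[-1,1]$. We will prove that the conclusion of Theorem~\ref{thr:main} holds for almost every $\omega$.

Positive constants $c,C$ depend only on $\delta$ and $\|f_0\|$ and may change from line to line. We write $\asymp$ for equality up to such factors. We always assume $|a|\le a_1$, where $a_1$ is so small that $F=F_{r,a}$ satisfies $\|af\|<\delta/100$, and $|F'-1|<1/10$ on $S_{3\delta/4}$. Then \emph{$F$ preserves the sign of $\im z$ on $S_\delta$, and each point of $F(S_{\delta/2})$ has only one preimage in $S_\delta$}. Near $\partial S_\delta$ the map may have critical points.

The full lift to $\R$ of a periodic trajectory is denoted by $O$. The intervals between consecutive points of $O$ are called \emph{gaps}.

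\begin{proposition}\label{pr:linear}
For almost every $\omega$ there are $q_*\ge2$, $N$ and $a_2>0$ such that the following holds if $F_{r,a}$ has rotation number $p/q$.
\begin{enumerate}
\item[(a)] If $q\ge q_*$ and $0<|a|\le q^{-10}$, then $\Delta$ has exactly $2q$ zeros in $S_{\delta/2}$ modulo $2\pi$. They are all real.
\item[(b)] If $q<q_*$ and $0<|a|<a_2$, there are at most $N$ periodic trajectories, with multiplicity. If also $\Delta$ does not change sign, there is only one, and $|\Delta(x)|\ge(\max_\R|\Delta|)^2\dist(x,O)^2$ on $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\hat f(l)$ be the Fourier coefficients of $f$, and $f_q=\sum_{l\neq0}\hat f(lq)e^{\ii lqz}$. By the Borel--Cantelli lemma, almost surely $|\hat f(q)|\ge q^{-3}e^{-\delta q}$ for large $q$. Let $q$ be large, $|a|\le q^{-10}$ and $|\im z|\le\delta-4q^{-1}\log q$. The first $q$ iterates of $z$ are $O(q|a|)$-close to its rational rotations, and $f'=O(q)$ there. Hence, for a real constant $R$,
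$$
\Delta(z)=aq\,\bigl(R+f_q(z)+O(q^2|a|)\bigr).
$$
As $\Delta$ has a real zero, $R=O(q^{-8})$. On each boundary line one term of $f_q$ has modulus at least $q^{-7}$, and the rest of the bracket is $O(q^{-8})$. The argument principle gives (a).

Almost surely every $f_q$ has a unique maximum point modulo $2\pi/q$, since $\max f_q$ is a convex, hence almost everywhere differentiable, function of $(\omega_q,\omega_{-q})$. The maximum is almost surely nondegenerate, since the equations $f_q'(x)=f_q''(x)=0$ confine $(\omega_q,\omega_{-q})$ to a smooth curve. The same is true of the minimum. For fixed $q$ and $a\to0$ we have $\Delta/(aq)=R+f_q+o(1)$ on $S_{\delta/2}$, with $R$ bounded. So the number of real zeros is bounded. If $\Delta$ does not change sign, then $-R$ is close to $\max f_q$ or $\min f_q$. In this case there is one trajectory, $|\Delta|\ge c_f|a|\dist(x,O)^2$ and $\max|\Delta|\le C_f|a|$. This proves (b).
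\end{proof}

\section{Distortion estimates}

Let $F$ have rotation number $p/q=[0;b_1,\dots,b_k]$ with $q\ge 2$ and $b_k\ge2$. Let $p_i/q_i$ be the convergents, with $(p_{-1},q_{-1})=(1,0)$. Put
$$
G_i=F^{q_i}-2\pi p_i,\qquad X_i=G_i-\id,\qquad M_i=\max_\R|X_i| .
$$
Then $G_{i+1}=G_i^{b_{i+1}}\circ G_{i-1}$, $X_k=\Delta$, and $X_i$ has no real zeros for $i<k$.

We use the following facts of Denjoy's theory \cite[Chapter I]{MS}, for $0\le i\le k$. The first $q_i$ images of a fundamental interval $[x,G_{i-1}x]$ have bounded overlap on the circle, and those of $[G_{i-1}^{-2}x,G_{i-1}^2x]$ cover it. The maps $F^j$, $j\le2q_i$, have bounded distortion on these intervals, and $DG_i\asymp1$. Finally, $|X_l|\le C|X_{i-1}|$ for $l\ge i$, and $M_i\le Ce^{-ci}$.

The next three lemmas are variants of estimates of Yoccoz \cite{Y1,Y2}. We include proofs because we need uniform constants.

\begin{lemma}\label{lm:denjoy}
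Let $d=|X_{i-1}|$, $M=M_{i-1}$, $x\in\R$ and $0\le j\le q_i$. Then $F^j$ maps the disc $|z-x|<c\,d(x)/\sqrt M$ univalently into $S_{\delta/2}$, and $|DF^j|\asymp d(F^jx)/d(x)$ on this disc.
\end{lemma}

\begin{proof}
Let $\mathcal N_j=D\log DF^j$. For $j\le 2q_i$ we have $\sum_{l<j}DF^l(x)^2\le CM/d(x)^2$, so the Schwarzian derivative $\mathcal N_j'-\mathcal N_j^2/2$ obeys the same bound. Looking at a maximum of $|\mathcal N_j|$ we get $|\mathcal N_j|\le C\sqrt M/\min d$. Modulo $2\pi$, any $x$ equals $F^ly$ with $l<q_i$ and $d(y)\asymp\min d$. The identity $\mathcal N_j(x)DF^l(y)=\mathcal N_{j+l}(y)-\mathcal N_l(y)$ now gives $|\mathcal N_j(x)|\le C\sqrt M/d(x)$ for $j\le q_i$.

Let $\varrho=c\,d(x)/\sqrt M$, and write $F^j=A_j\circ u_j$, where $A_j$ is the M\"obius map with the same 2-jet at $x$. By the last bound, $|A_j'|\asymp DF^j(x)$ for $|z-x|<4\varrho$. So by induction $|u_{j+1}-u_j|\le C\varrho^3DF^j(x)^2$ for $|z-x|<2\varrho$, since these errors add up to at most $Cc^2\varrho$. The images have size $O(c\sqrt M)$, so they lie in $S_{\delta/2}$, where $F$ is univalent. Koebe's theorem finishes the proof.
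\end{proof}

\begin{lemma}\label{lm:square}
If $i<k$ and $|l|\le b_{i+1}$, then $|X_i(G_i^lx)|\ge c|X_i(x)|/(1+|l|)^2$.
\end{lemma}

\begin{proof}
Let $d=|X_{i-1}(x)|$. Within distance $cd$ of this orbit segment $|X_i|\le Cd$ and $|X_i''|\le C/d$. As $X_i$ has constant sign, $|X_i'|^2\le C|X_i|/d$. So one step of $G_i$ changes $|X_i|^{-1/2}$ by at most $Cd^{-1/2}\le C|X_i(x)|^{-1/2}$.
\end{proof}

\begin{lemma}\label{lm:few}
There are integers $m_n=o(\log\log n)$ with the following property. If $M_{k-1}\ge1/n$ and $n$ is large, then $k\le C\log n$, and at most $m_n$ of the $b_i$ exceed $n^2$.
\end{lemma}

\begin{proof}
The first claim follows from $M_i\le Ce^{-ci}$. Fix $s\geq 4$ and let $R=c/\sqrt{M_{i-1}}$. The function $\zeta\mapsto X_i(x+\zeta X_{i-1}(x))$ is holomorphic and bounded by $C$ for $|\zeta|<R$. Every fundamental interval of $G_{i-1}$ contains a point where $|X_i|\le C/b_{i+1}$. Interpolation at $2s$ such points, taken in every second fundamental interval next to $x$, gives
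$$
M_i\le C_s(1/b_{i+1}+M_{i-1}^s).
$$
(If $R$ is too small for the interpolation, this is trivial.) Also $M_i\ge c/n$ for $i<k$. So, for large $n$, $b_{i+1}>n^2$ implies $M_i\le2C_sM_{i-1}^s$. Hence there are at most $C_s'+\log\log n/\log(s/2)$ such indices, and $s$ is arbitrary.
\end{proof}

\section{Height of a periodic trajectory}\label{sec:height}

Choose a periodic point $x_0$, with lifted trajectory $O$, and put $J_i=[x_0,G_ix_0]$. Then $J=J_{k-1}$ is a gap, and modulo $2\pi$ the gaps are $F^jJ$, $0\le j<q$. We call $F$ \emph{marked} if $x_0$ is chosen so that no gap is longer than $2|J|$. In this case $DF^j\le C$ on $J$ for $j\le q$, and since $F^q$ commutes with $F^j$,
\begin{equation}\label{eq:spread}
\max_\R|\Delta|\le C\max_J|\Delta| .
\end{equation}

Let $\Omega$ be the component containing $\R$ of the set $\{z:F^jz\in S_\delta,\ 0\le j<q\}$. It is symmetric and $2\pi$-periodic. By the maximum principle it is simply connected.

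\begin{definition}
The \emph{height} $H$ is the number for which there is a conformal map $\psi:S_H\to\Omega$, increasing on $\R$, with $\psi(0)=x_0$ and $|\psi^{-1}J|=2\pi$.
\end{definition}

For a marked map Lemma~\ref{lm:denjoy} and the Schwarz lemma give
\begin{equation}\label{eq:H}
c|J|^{-1/2}\le H\le C/|J| .
\end{equation}
In Lemmas \ref{lm:spacing}--\ref{lm:thin}, $F$ is marked and $\Lambda$ is a large number such that
\begin{equation}\label{eq:Lambda}
|J|\ge1/\Lambda,\qquad \log\Lambda\le cH,
\end{equation}
with $c$ small. Note that $H\le C\Lambda$. Put
$$
Y=10H\log\Lambda,\qquad R_h=\{|\re w|<Y,\ |\im w|<h\}.
$$

\begin{lemma}\label{lm:spacing}
Every gap $J'$ satisfies $c/\Lambda\le|\psi^{-1}J'|\le2\pi+C(\log\Lambda)/H$. If $J'$ meets $\psi[-Y,Y]$, then $|J'|\ge\Lambda^{-C}$ and $|\psi^{-1}J'|\ge2\pi-C(\log\Lambda)/H$. Moreover, $F^j\psi(w)\in\Omega$ for $|w|<H/2$ and $j\le q$.
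\end{lemma}

\begin{proof}
Some $F^j:\Omega\to S_\delta$ takes $J'$ to a translate of $J$, so the Schwarz lemma gives $|\psi^{-1}J'|\ge cH|J|$. The bound $|J'|\ge\Lambda^{-C}$ then follows from Koebe's theorem.

Let $\phi$ map the unit disc conformally onto $\Omega$, with $\phi(0)=x_0$. Since $\psi'\asymp|J|$ on $[-H,H]$, this interval contains at least $cH$ points of $\psi^{-1}O$. The function $e^{\ii\Delta}-1$ is bounded on $\Omega$ and vanishes on $O$. Dividing by a Blaschke product we get
$$
|e^{\ii\Delta(\phi(\zeta))}-1|\le Ce^{-cH(1-|\zeta|)}.
$$
Take $\kappa=C(\log\Lambda)/H$ with $C$ large. For $|\zeta|<1-\kappa$ it follows that $|\Delta(\phi(\zeta))|$ is less than $\dist(\phi(\zeta),\partial\Omega)$, which is at least $c\kappa^2|J|$. So $F^q\phi(\zeta)\in\Omega$, and therefore $F^j\phi(\zeta)\in\Omega$ for all $j\le q$. By the Schwarz lemma, the hyperbolic length in $\Omega$ of any gap is at most $1+C\kappa$ times that of $J$.

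Now every interval of length $2H$ contains $cH$ points of $\psi^{-1}O$. So the same argument applies with $J$ replaced by any gap of length at least $\Lambda^{-C}$. This gives the remaining lower bound.
\end{proof}

The Green function of $S_h$ satisfies
\begin{equation}\label{eq:green}
\mathsf g(0,x)=\log\coth\frac{\pi|x|}{4h}\quad(x\in\R),\qquad\int_\R\mathsf g(0,x)\,dx=\pi h .
\end{equation}

\begin{lemma}\label{lm:zeros}
Let $H/2\le h\le H$, and let $g$ be holomorphic on $R_h$ with $|g|\le1$. Suppose that to each point of $\psi^{-1}O\cap[-Y/2,Y/2]$ one can assign $d\le3$ zeros of $g$ within distance $C$, no zero being used more often than its multiplicity. Then $|g(w)|\le\Lambda^Ce^{-dh/2}$ for $|w|\le10$.
\end{lemma}

\begin{proof}
The number $-\log|g(w)|$ is at least the sum, over these zeros, of the Green function of $R_h$ with pole $w$. This function differs from that of $S_h$ by $O(\Lambda^{-15})$, and there are at most $\Lambda^2$ terms. By \eqref{eq:green} and Lemma~\ref{lm:spacing}, comparison with the integral shows that the sum is at least $dh/2-C\log\Lambda$.
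\end{proof}

Fix a small constant $c_1$. We call a marked map \emph{simple} if it has exactly two periodic trajectories, with multiplicity, and $\Delta$ has no non-real zeros within distance $c_1|J|$ of $J$.

\begin{lemma}\label{lm:thin}
For $|\im w|<H-C$ we have $|\Delta(\psi(w))|\le Ce^{-(H-|\im w|)/2}$. If $F$ is not simple, then $|\Delta(\psi(w))|\le Ce^{-5(H-|\im w|)/4}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:zeros} applies to $c(e^{\ii\Delta\circ\psi}-1)$ with $h=H$ and $d=2$. If $F$ is not simple, it applies with $d=3$. This is clear if the total multiplicity exceeds two. If $z$ is a non-real zero near $J$, then the points $F^jz+2\pi l$, $0\le j<q$, $l\in\Z$, are non-real zeros. They are distinct because $p$ and $q$ are coprime. By Lemma~\ref{lm:spacing} and the Schwarz lemma they are at bounded distance from $F^jx_0+2\pi l$ in the coordinate $w$.

By \eqref{eq:spread} and \eqref{eq:Lambda} we get $|\Delta|\le e^{-H/2}$, respectively $|\Delta|\le e^{-5H/4}$, on $\R$. Now apply the three lines theorem to $e^{\ii\Delta\circ\psi}-1$.
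\end{proof}

\begin{lemma}\label{lm:nd}
There are constants $c_0\le1$ and $C_0\ge2$ with the following property. If $F$ is simple and $\Delta$ does not change sign, then $F$ has a single periodic trajectory and
\begin{equation}\label{eq:nd}
|\Delta(x)|\ge c_0(\max_\R|\Delta|)^{C_0}\dist(x,O)^2,\qquad x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The endpoints $x_0,x_1$ of $J$ are double zeros. In the $c_1|J|$-neighbourhood of $J$ the function $g=|J|^4\Delta/((z-x_0)(z-x_1))^2$ has no zeros and is bounded by $C$. Harnack's inequality for $\log(C/|g|)$, together with \eqref{eq:spread}, gives \eqref{eq:nd} on $J$. Under $F^j$ both $|\Delta|$ and $\dist(\cdot,O)$ are multiplied by a factor $\asymp|F^jJ|/|J|\le2$. So \eqref{eq:nd} holds on all gaps.
\end{proof}

\section{Long passages near parabolic points}\label{sec:gates}

Let $I\subset\{0,\dots,k-1\}$ have $m$ elements. Put $\rho=\Lambda^{-C_1}$, where $C_1$ is a large constant. The constants $C$ will not depend on $C_1$. The letter $E$ denotes a number of the form $\exp(B^{m+1})$, where the constant $B$ may depend on $C_1$ and may grow from line to line. Such a bound survives $m+1$ repetitions of any operation $E\mapsto CE^C$. We fix a number $A\ge\Lambda^E$, with $E$ large enough for the arguments below.

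\begin{definition}
A marked map satisfying \eqref{eq:Lambda} is \emph{$(\Lambda,I)$-regular} if $2^k\prod_{i\notin I}b_{i+1}\le\Lambda$, and for every $i\in I$ we have $b_{i+1}\ge A$ and
\begin{equation}\label{eq:quad}
|X_i(x)|\ge(x-y_i)^2/\Lambda\quad\text{on }J_{i-1},
\end{equation}
where $y_i$ is a minimum point of $|X_i|$ on $J_{i-1}$.
\end{definition}

In this section and the next, $F$ is $(\Lambda,I)$-regular. We have $|J_{i-1}|\ge c/\Lambda$. By Lemma~\ref{lm:denjoy}, $|X_i^{(l)}|\le C\Lambda^{l-1}$ for $l=1,2,3$ in the complex $c/\Lambda$-neighbourhood of $J_{i-1}$. For $i\in I$ we have $|X_i(y_i)|\le C/A$, whereas $|X_i|\ge c/\Lambda$ at the ends of $J_{i-1}$. So $y_i$ is at distance at least $c/\Lambda$ from the ends and $X_i'(y_i)=0$. Taylor's formula gives $|X_i''(y_i)|\ge1/\Lambda$.

Condition \eqref{eq:quad} is \emph{robust}: it passes, with $\Lambda^2$ in place of $\Lambda$, to any holomorphic function which has constant sign on $J_{i-1}$ and is $\Lambda^{-C}$-close to $X_i$ in that neighbourhood. To see this, use convexity for $|x-y_i|\le\Lambda^{-5}$ and uniform closeness elsewhere.

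\subsection{Words}

The intervals $G_i^lG_{i-1}(J_i)$, $0\le l\le b_{i+1}$, are adjacent and cover $J_{i-1}$. All but the last lie in $J_{i-1}$. For $i\in I$ choose $l_1<l_2$ so that the corresponding intervals contain the two points $y_i\pm\rho$. These intervals have length at most $C\Lambda\rho^2$, and we call the first one the \emph{entrance}. Put
$$
N_i=l_2-l_1,\qquad T_i=G_i^{N_i},
$$
and let $B_i$ be the disc of radius $\rho/10$ about the point $y_i\pm\rho$ lying in the entrance. By \eqref{eq:quad}, $b_{i+1}-N_i\le C\Lambda\rho^{-2}$.

We write each $G_i$, on $J_{i-1}$, as a \emph{word} in the \emph{letters} $F$ and $T_l$, where $l\in I$, $l<i$. Translations by $2\pi\Z$ are suppressed. The word is defined by the recursion $G_{i+1}=G_i^{b_{i+1}}G_{i-1}$, except that for $i\in I$ the $N_i$ middle factors are merged into one letter $T_i$. The domain of the letter $F$ is $S_\delta$. That of $T_i$ will be $B_i$.

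A time $j\le q$ is \emph{visible} if $F^j$ is an initial segment of the word for $G_k$, and \emph{hidden} otherwise. We use the same terms for the gap $F^jJ$.

\begin{lemma}\label{lm:words}
The word for $G_i$ has at most $\Lambda^E$ letters, and its initial segments have derivative between $\Lambda^{-E}$ and $C\Lambda$ on $J_{i-1}$. Visible gaps have length at least $\Lambda^{-E}$, and all gaps have length at least $q^{-C}$. The hidden gaps have total length at most $\Lambda^2\rho$ on the circle.
\end{lemma}

\begin{proof}
The number of letters is bounded using the recursion. The first and the last of the intervals $G_i^lG_{i-1}(J_i)$ are comparable. So Lemma~\ref{lm:square} gives $DG_i^l\ge c(1+\min(l,b_{i+1}-l))^{-2}$ on $G_{i-1}(J_i)$. Multiplying over the levels we obtain all the lower bounds. The upper bound on the derivative is in Lemma~\ref{lm:denjoy}. A gap hidden inside $T_i$ lies in one of the first $q_i$ images of $[y_i-2\rho,y_i+2\rho]$. These have total length at most $C\rho/|J_{i-1}|$, and $m\le\log_2\Lambda$.
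\end{proof}

Let $\Pi_s$ be the initial segments of a word, so that $\Pi_{s+1}=V_s\circ\Pi_s$ for a letter $V_s$. If the letters are replaced by nearby maps $\tilde V_s$, then
\begin{equation}\label{eq:tele}
\tilde\Pi_s=\Pi_s\circ U_{s-1}\circ\dots\circ U_0,\qquad U_l=\Pi_{l+1}^{-1}\circ\tilde V_l\circ\Pi_l .
\end{equation}
By Lemmas \ref{lm:denjoy} and \ref{lm:words}, an error $\eta\le\Lambda^{-E}$ in the letters therefore changes $G_i$ and its initial segments by at most $\Lambda^E\eta$ in the $c/\Lambda$-neighbourhood of $J_{i-1}$.

\subsection{Changing the partial quotients}

Choose any integers $\tilde b_{i+1}\ge A$ for $i\in I$, and keep the other partial quotients. This defines a fraction $\tilde p/\tilde q$. For a map $\tilde F$ it also defines iterates $\tilde G_i$ and functions $\tilde X_i$, $\tilde\Delta$. Put $\tilde N_i=N_i+\tilde b_{i+1}-b_{i+1}$ and $\tilde T_i=\tilde G_i^{\tilde N_i}$. Then $\tilde G_i$ is the same word as $G_i$, in the letters $\tilde F,\tilde T_l$. Below, $v$ belongs to the complexification of $C^\omega_\delta$.

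\begin{proposition}\label{pr:gates}
There is a holomorphic function $t(v,\sigma)$, defined for $\|v\|,|\sigma|<\Lambda^{-E}$ and real for real arguments, with the following properties. The map $\tilde F=F+v+t(v,\sigma)$ satisfies $\tilde\Delta(x_0)=\sigma$. Its letters are defined on $S_\delta$ and $B_i$, and differ there from those of $F$ by at most
$$
\eta=(\|v\|+|\sigma|+1/A)^{1/E}.
$$
Moreover, the discs $G_i^lB_i$, $l\le N_i$, and $\tilde G_i^lB_i$, $l\le\tilde N_i$, stay within distance $C\rho$ of $y_i$.
\end{proposition}

By shrinking the domain of $t$ and raising the lower bound on $A$ we can make $\eta$ smaller than any given $\Lambda^{-E}$. We do so without further comment.

\begin{proof}
Put $y_k=x_0$. We prove the statement by induction on $i\in I\cup\{k\}$, for the letters $F$ and $T_l$ with $l<i$, and with the normalisation $\tilde X_i(y_i)=X_i(y_i)+\sigma$. Suppose it holds for some $i\in I$, and let $i'$ be the next index. Let $z_0$ be the point at which the word for $G_{i'}$, applied to $y_{i'}$, first uses $T_i$. We may assume that $y_i=0$ and $X_i>0$. In this proof $o(1)$ refers to $\Lambda\to\infty$.

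\emph{Step 1: coordinates.} Let $\beta_0=X_i''(0)/2$. The function $\tilde X_i$ is $\Lambda^E\eta$-close to $X_i$. So for $|z|<\Lambda^{-4}$ we can write
$$
\tilde X_i(z)=\bigl((z-\zeta)^2+s\bigr)g(z),\qquad g=\beta_0(1+o(1)).
$$
Here $\zeta,s,g$ are holomorphic in $(v,\sigma)$ and are $\Lambda^E\eta$-close to the corresponding data for $X_i$. In particular $|\zeta|,|s|\le\Lambda^E\eta$. The identity $s=(X_i(0)+\sigma)/g(0)-\zeta^2$ and Cauchy's estimates give $\partial s/\partial\sigma=(1+o(1))/\beta_0$ on a smaller domain. So we may use $s$ as a parameter in place of $\sigma$. We take
$$
s=\alpha^2,\qquad|\alpha/\alpha_0-1|\le1/10,\qquad\alpha_0=\pi/(\beta_0\tilde N_i).
$$
For these values $|\sigma|\le\Lambda^E(\|v\|+1/A)^{1/E}$.

Put $\beta=g(\zeta)$ and $w_0=1/(\beta_0\rho)$. On the sector $|\arg w|<1/2$, $w_0/4<|w|<0.7\tilde N_i$, consider the charts
$$
z=Z_\pm(w)=\zeta\pm\alpha\cot(\beta\alpha w).
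$$
There $|\beta\alpha w|<0.8\pi$, so $|z-\zeta|+|\alpha|\le C/|\beta_0w|\le C\rho$. We have $Z_-'=\beta((z-\zeta)^2+\alpha^2)$. Hence in the chart $Z_-$ the map $\tilde G_i$ adds to $w$ the amount
\begin{equation}\label{eq:step}
\frac{g(z)}\beta\int_0^1\frac{d\lambda}{1+2\lambda(z-\zeta)g(z)+\lambda^2\tilde X_i(z)g(z)}=1+O(\Lambda^C/|w|).
\end{equation}
The same estimate holds for $\tilde G_i^{-1}$ in the chart $Z_+$. In a slightly smaller sector these two maps have derivative $1+O(\Lambda^C/|w|^2)$. Recall that $w_0$ is a large power of $\Lambda$. So for $|w-w_0|<w_0/3$ and $j\le\tilde N_i/2+1$ their $j$th iterates equal $w+j(1+o(1))$ and have derivative $1+o(1)$. The steps after the $j$th change the derivative by $O(\Lambda^C/j)$ in total.

\emph{Step 2: matching.} Let $P_-$ and $P_+$ be these iterates for $j=\lfloor\tilde N_i/2\rfloor$ and $j=\lceil\tilde N_i/2\rceil$ respectively. Then $\tilde T_i(Z_-w)=Z_+w'$ whenever
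$$
\beta\alpha\,\bigl(P_-(w)+P_+(w')\bigr)=\pi .
$$
Substitute $w_-=Z_-^{-1}(z_0)$ and $w_+=Z_+^{-1}(T_iz_0+\tau)$, where $|\tau|<\Lambda^{-E}$. The left hand side is $\pi(\alpha/\alpha_0)(1+o(1))$. By Rouch\'e's theorem there is a unique solution $\alpha(v,\tau)$. It is holomorphic, and real for real arguments. With this choice $\tilde T_i(z_0)=T_i(z_0)+\tau$, and $\tilde T_i$ is given on all of $B_i$ by the equation
\begin{equation}\label{eq:transit}
P_-(w)-P_-(w_-)=P_+(w_+)-P_+(w').
\end{equation}

The map $T_i$ has the same description. Indeed, for $G_i$ we have $s>0$. A real orbit crosses $[-\rho,\rho]$ in about $N_i$ steps, each of which adds $1+o(1)$ to $w$. So $\alpha=(1+o(1))\pi/(\beta_0N_i)$.

For $|w|\le2(w_0+\eta^{-1/2})$ the charts and the increments \eqref{eq:step} of the two maps differ by at most $\Lambda^E\eta$. Compare the first $j\approx\eta^{-1/2}$ steps directly, and use the bound $O(\Lambda^C/j)$ for the remaining ones. We find that the derivatives $P_\pm'$ for the two maps differ by at most $\Lambda^E\sqrt\eta$. By \eqref{eq:transit},
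$$
|\tilde T_i-T_i|\le\Lambda^E(\sqrt\eta+|\tau|)\quad\text{on }B_i.
$$

\emph{Step 3: normalisation.} By \eqref{eq:tele}, $\tilde X_{i'}(y_{i'})-X_{i'}(y_{i'})$ is a holomorphic function of $(v,\tau)$ of modulus at most $(\|v\|+|\tau|+1/A)^{1/E}$. By the chain rule, its $\tau$-derivative at $(0,0)$ is a sum over the letters. Every letter is a forward iterate of $\tilde F$, so all terms have the sign of $\partial t/\partial\tau$. The term of the first $\tilde T_i$ is at least $\Lambda^{-E}$. Indeed, $\partial_\tau\tilde T_i(z_0)=1$, and by Cauchy's estimates $\partial_\tau\tilde T_i\ge1/2$ at the nearby point where this letter is applied. So the derivative is at least $\Lambda^{-E}$. The implicit function theorem now lets us solve $\tilde X_{i'}(y_{i'})=X_{i'}(y_{i'})+\sigma$ for $\tau$, with $|\tau|\le\Lambda^E(\|v\|+|\sigma|+A^{-1/E})$.

This completes the induction step, in which $E$ has grown polynomially. The base of the induction is Step 3 with $\tau=t$ and with the letter $F$ in place of $T_i$.
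\end{proof}

If $v$ is real and $\sigma=0$, then $\tilde F$ has rotation number $\tilde p/\tilde q$ and periodic point $x_0$. Denote its height by $\tilde H$.

\begin{proposition}\label{pr:stable}
Let $v$ be real and $\sigma=0$. Then $\tilde H\ge H-C\log\Lambda$. For $H/2\le h\le H-C\log\Lambda$ and $|w|\le10$,
$$
|\tilde\Delta(\psi(w))|\le\Lambda^Ce^{-h}\Bigl(\sup_{R_h}|\Delta\circ\psi|+\Lambda^E\eta\Bigr).
$$
\end{proposition}

\begin{proof}
Let $h_0=H-C'\log\Lambda$ and $R'=\{|\re w|<2Y,\ |\im w|<h_0+2\}$. Koebe's theorem gives $|\psi(w)-\psi(w')|\ge\Lambda^{-C}|w-w'|$ on $R'$. Lemma~\ref{lm:thin} gives $|(\Delta\circ\psi)'|\le C\Lambda^{-C'/2}$ there. So for a large constant $C'$ the map $F^q\circ\psi$ is univalent on $R'$. Hence so are all the maps $\psi_j=F^j\circ\psi$, $j\le q$. By Koebe's theorem again,
$$
\Lambda^{-C}\le|\psi_j'|/|F^jJ|\le\Lambda^C
$$
within distance $1$ of $R_{h_0}$. If a letter $T_i$ begins at time $j$, then $F^jJ$ lies in the entrance. So $\psi_j$ maps this neighbourhood of $R_{h_0}$ within $\Lambda^C\rho^2$ of the centre of $B_i$.

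We can therefore use \eqref{eq:tele} in the coordinate $w$, where each $U_l$ is $\Lambda^E\eta$-close to the identity. We conclude that $\psi(R_{h_0})$ lies in the domain $\tilde\Omega$ of $\tilde F$, and that $|\tilde\Delta-\Delta|\le\Lambda^E\eta$ on it. The gap $\tilde J$ is $\Lambda^E\eta$-close to $J$. Comparing its hyperbolic lengths in $\tilde\Omega$ and in $\psi(R_{h_0})$ gives $\tilde H\ge h_0-C$.

By Lemmas \ref{lm:spacing} and \ref{lm:words}, the gaps meeting $\psi[-Y,Y]$ are too long to be hidden. So there is a periodic point of $\tilde F$, on the trajectory of $x_0$, within $\Lambda^E\eta$ of each point of $O\cap\psi[-Y,Y]$. Either these are multiple zeros of $\tilde\Delta$, or there are further zeros between them. Now apply Lemma~\ref{lm:zeros} with $d=2$.
\end{proof}

\section{Transversality}\label{sec:trans}

For $y,y'\in J$ define
$$
\mathcal L_y(v)=\sum_{j=0}^{q-1}\frac{v(F^jy)}{DF^{j+1}(y)},\qquad
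\gamma_y=\frac{\mathcal L_{x_0}(1)}{\mathcal L_y(1)},\qquad
\ell_{y,y'}=\gamma_y\mathcal L_y-\gamma_{y'}\mathcal L_{y'} .
$$
The derivative of $\Delta(y)$ when $F$ is perturbed in the direction $v$ is $DF^q(y)\mathcal L_y(v)$. We have $\gamma_y\asymp1$ by bounded distortion. Since $\ell_{y,y'}(1)=0$, the functional $\ell_{y,y'}$ is not affected by changes of $r$.

\begin{proposition}\label{pr:trans}
Suppose that $q\le e^H$ and that $K=\sqrt{EH\log\Lambda}$ is at most $H$. Let $W\ge e^{-2H}$ be an upper bound for $|\Delta|$ and $|\Delta'|$ on $J$. If $y,y'\in J$ and $|y-y'|=|J|/2$, then
$$
W+\max_{0<|j|\le CH}|\ell_{y,y'}(e_j)|\ge e^{-H-CK}.
$$
\end{proposition}

\begin{proof}
Write $\ell=\ell_{y,y'}$ and $S'=S_{\delta-1/\Lambda}$. Let $\|\ell\|$ be the norm of $\ell$ on bounded holomorphic periodic functions on $S'$, and put $\epsilon=\|\ell\|+W$. It suffices to prove
\begin{equation}\label{eq:goal}
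\epsilon\ge e^{-H-CK}.
\end{equation}
Indeed, $\|\ell\|\le\sum_j|\ell(e^{\ii jx})|e^{-(\delta-1/\Lambda)|j|}$. The measure $\ell$ has total variation at most $q^C\le e^{CH}$, so the terms with $|j|>CH$ add up to less than $e^{-2H}$. For the other terms $e^{|j|/\Lambda}\le C$. In proving \eqref{eq:goal} we may assume $\epsilon\le1/2$.

\emph{Step 1: an almost invariant quadratic differential.} Put $\nu(\xi)=\ell(F'\xi)$. This is a real measure with atoms at $F^jy$ and $F^jy'$, $0\le j<q$. The difference $\mathcal E(\xi)=\ell(\xi\circ F)-\nu(\xi)$ telescopes:
$$
\mathcal E(\xi)=\gamma_y\Bigl(\frac{\xi(F^qy)}{DF^q(y)}-\xi(y)\Bigr)-\gamma_{y'}\Bigl(\frac{\xi(F^qy')}{DF^q(y')}-\xi(y')\Bigr).
$$
Let $\chi(z)=\frac12\cot\frac z2$ and $Q(z)=\nu(\chi(z-\cdot))$. Write $|Q|(U)$ for the integral of $|Q|$ over a subset $U$ of the cylinder $\C/2\pi\Z$. We claim that for every open, possibly empty, $U\subset S_\delta$,
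\begin{equation}\label{eq:mass}
|Q|\bigl(U\cup(S_{2\delta}\setminus S')\bigr)\le|Q|(FU)+\Lambda^C\epsilon .
\end{equation}
Let $\mu=\bar Q/|Q|$ on $S_{2\delta}\setminus FU$, and $\mu_1=(\mu\circ F)\overline{F'}/F'$ on $S'$. Extend both by zero, and put $\xi=\chi*\mu$ and $\xi_1=\chi*\mu_1$. Then $\bar\partial\xi=\pi\mu$ and $\bar\partial\xi_1=\pi\mu_1$. So $v=\xi\circ F-F'\xi_1$ is holomorphic on $S'$, and it is bounded by $C\Lambda$. We have
$$
\ell(v)=\mathcal E(\xi)-\iint Q\mu+\iint Q\mu_1 .
$$
The function $\xi$ has modulus of continuity $Cs\log(1/s)$, so $|\mathcal E(\xi)|\le CHW$. Hence $|Q|(S_{2\delta}\setminus FU)\le|Q|(S'\setminus U)+\Lambda^C\epsilon$, which is \eqref{eq:mass}.

For the letters $T_i$ we need a loss independent of $N_i$. Let $\frac12B_i$ be the concentric disc of half the radius. We claim that
\begin{equation}\label{eq:massT}
|Q|(U)\le|Q|(T_iU)+\Lambda^E\epsilon\qquad\text{for open }U\subset\tfrac12B_i .
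\end{equation}
For $z\in S_{\delta/2}$ consider the function $x\mapsto F'(z)^2\chi(Fz-Fx)-F'(x)\chi(z-x)$. Its poles at $x=z$ cancel, and $Fz$ has no other preimage. So it is holomorphic and bounded by $C\Lambda$ on $S'$. Applying $\ell$ we get
\begin{equation}\label{eq:point}
|Q(Fz)F'(z)^2-Q(z)|\le\Lambda^C\epsilon\qquad\text{if }\dist(Fz,J+2\pi\Z)\ge c/\Lambda .
\end{equation}
Let $T_i$ begin at time $j$, and let $l\le N_iq_i$. By Proposition~\ref{pr:gates} and Lemma~\ref{lm:denjoy}, $F^l$ maps $B_i$ univalently onto a subset of $S_{\delta/2}$ of diameter at most $\Lambda^2\rho$. This set contains a gap, while the neighbours of $J$ are comparable to $J$. So it is $c/\Lambda$-far from $J+2\pi\Z$. By Koebe's theorem $F^l(\frac12B_i)$ has diameter at most $C|F^{j+l}J|/|F^jJ|$, so the areas of these sets add up to at most $\Lambda^E$. Integrating \eqref{eq:point} over the sets $F^lU$ and summing gives \eqref{eq:massT}.

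\emph{Step 2: good boundary points.} We define some positive harmonic functions on the upper half of $\Omega$, using harmonic measure in the upper half plane. Let $u_*(z)$ be the harmonic measure, seen from $z$, of the union of the hidden gaps. If a letter $T_i$ begins at time $j$, let $u_j(z)$ be the harmonic measure of $\R\setminus\frac12B_i$ seen from $F^jz$. This makes sense because $F$ preserves the sign of $\im z$. Note that $u_j(z)<1/2$ exactly when $F^jz\in\frac12B_i$. Put $u=u_*+\sum_ju_j$.

At the point $\psi(\ii)$ we have $u_*\le\Lambda^C\rho$ by Lemma~\ref{lm:words}, and $u_j\le C|F^jJ|/\rho$. These gaps $F^jJ$ are disjoint and lie in the $m$ entrances. Therefore $u(\psi(\ii))\le\Lambda^C\rho$.

Call a point $w$ with $\im w=H$ \emph{good} if $\psi$ and all terms of $u\circ\psi$ have nontangential limits at $w$, and the limit of $u\circ\psi$ is less than $1/20$. The Poisson kernel of the strip $0<\im w<H$ at $\ii$ is at least $\Lambda^{-C}$ on the part $|\re w|\le Y$ of the upper side. So the points of this part which are not good have length at most $\Lambda^C\rho$. As $C_1$ is large, the points which are not good have harmonic measure at most $\Lambda^{-2}$ in $S_H$, seen from any point of $\psi^{-1}J$.

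Let $z\in\partial\Omega$ be the limit of $\psi$ at a good point. By Lemmas \ref{lm:denjoy} and \ref{lm:words} there is $r_0=\Lambda^{-E}$ such that $\Omega$ contains the $2r_0$-neighbourhood of every visible gap. If $\im z<r_0$, then hidden gaps cover $[\re z-\im z,\re z+\im z]$, and so $u_*(z)\ge1/2$. Hence $\im z\ge r_0$.

\emph{Step 3: $Q$ is small at such a point $z$.} Let $r_1=r_0e^{-K}$, and let $\kappa=\Lambda^{-E}$ be such that the word for $G_k$ has at most $1/(4\kappa)$ letters. Start with the disc of radius $r_1$ about $z$ and apply the letters in turn. Before a letter $F$ decrease the radius by $\kappa r_1$. Before a letter $T_i$ beginning at time $j$ decrease it by $5u_j(z)r_1$. The radius stays above $r_1/2$.

At a letter $T_i$, Harnack's inequality gives $u_j\le2/5$ on the smaller disc. So $F^j$ maps this disc into $\frac12B_i$, and the letter can be applied. If every letter $F$ could be applied too, a neighbourhood of $z$ would stay in $S_\delta$ at all times $j<q$. This contradicts $z\in\partial\Omega$.

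So at some first time $j$ there is a point $z'$ of the smaller disc with $\im F^jz'\ge\delta$. The function $\im F^j$ is harmonic and bounded by $2\delta$ within distance $\kappa r_1$ of $z'$. Hence the disc $U$ of radius $c\kappa r_1/\Lambda$ about $z'$ is mapped by $F^j$ into $S_{2\delta}\setminus S'$. Applying \eqref{eq:mass} and \eqref{eq:massT} along the word gives $|Q|(U)\le\Lambda^E\epsilon$. So $|Q|\le\Lambda^Ee^{2K}\epsilon$ on $\frac12U$.

Also $|Q|\le q^C/r_0\le e^{CH}$ within distance $r_0/2$ of $z'$. Apply the three circles theorem about $z'$, with radii $\Lambda^{-E}r_1$, $r_1$ and $r_0/2$. The weight of the outer circle is at most $CE(\log\Lambda)/K\le CK/H$. Since $|\log\epsilon|\le2H$, we obtain
\begin{equation}\label{eq:Qsmall}
\log|Q(z)|\le\log\epsilon+CK .
\end{equation}

\emph{Step 4: Jensen's formula.} By Lemmas \ref{lm:denjoy} and \ref{lm:words}, $\partial\Omega$ is at distance at least $q^{-C}$ from $\R$. So $|Q|\le e^{CH}$ near $\partial\Omega$. By Step 2, \eqref{eq:Qsmall} and symmetry, the mean of $\log|Q\circ\psi|$ over $\partial S_H$, seen from $\psi^{-1}J$, is at most $\log\epsilon+CK$.

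One of $y,y'$, say $y$, is at distance at least $|J|/4$ from the ends of $J$. The poles of $Q$ are simple, and each gap $F^jJ$ contributes at most two. By \eqref{eq:green} and Lemma~\ref{lm:spacing}, the Green function with pole $\psi^{-1}y$, summed over the other poles, is at most $H+C\log\Lambda$. The residue of $Q$ at $y$ is $\gamma_y\asymp1$, and the conformal radius of $\Omega$ at $y$ is at most $C$. The Poisson--Jensen formula at $y$ now gives
$$
-C\le\log\epsilon+CK+H+C\log\Lambda ,
$$
which is \eqref{eq:goal}.
\end{proof}

\section{Prevalence of finite cyclicity}\label{sec:proof}

Given $f$ and $a$, consider the maps $F_{r,a}$ with rotation number $p/q$ for which $\Delta$ does not change sign. We call $p/q$ \emph{nondegenerate} if each of them has a single periodic trajectory and satisfies \eqref{eq:nd}.

\begin{lemma}\label{lm:inherit}
Let $F$ be marked, $|J|\ge1/n$ and $\Lambda\ge n^C$, with $n$ large. If $i<k$, the convergent $p_i/q_i$ is nondegenerate and $b_{i+1}\ge\Lambda^C$, then \eqref{eq:quad} holds.
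\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{j=1}^{q_i}1/DF^j(y_i)$, and let $s$ be real with $|s|\Sigma\le c/n$. Apply \eqref{eq:tele} with all letters equal to $F$. For $j\le q_i$ we get $(F+s)^j=F^j\circ(\id+O(s\Sigma))$ in the $c/n$-neighbourhood of $J_{i-1}$. For $j=q_i$ the correction at $y_i$ is $\asymp s\Sigma$.

Since $|X_i(y_i)|\le C/b_{i+1}$, there is $s$ with $|s|\Sigma\le C/b_{i+1}$ for which $X=(F+s)^{q_i}-\id-2\pi p_i$ has a real zero but does not change sign. Both $G_i$ and $G_{i-1}$ have changed by $O(1/b_{i+1})$ near $J_{i-1}$. So $|X|\ge c/n$ within distance $c/n$ of the ends of $J_{i-1}$. The perturbed $G_{i-1}$ takes each zero of $X$ to the next one, so $J_{i-1}$ contains exactly one zero $y$. By \eqref{eq:nd}, $|X(x)|\ge n^{-C}(x-y)^2$ on $J_{i-1}$. Robustness gives \eqref{eq:quad}.
\end{proof}

Let $\mathcal B_n$ be the set of $\omega$ for which there are $r$ and $n^{-11}\le|a|\le a_1$ such that:
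\begin{itemize}
\item $F_{r,a}$, marked so that $J$ is a longest gap of $O$, is not simple;
\item $n-1<1/|J|\le n$;
\item all the convergents $p_i/q_i$, $0\le i<k$, are nondegenerate.
\end{itemize}

\begin{proposition}\label{pr:prob}
For large $n$ the outer probability of $\mathcal B_n$ is at most $\exp(-cn^{1/4})$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of scale.} Let $F$ be as in the definition of $\mathcal B_n$, and put $\bar H=\lfloor H\rfloor$. By \eqref{eq:H}, $c\sqrt n\le\bar H\le Cn$. Let $\theta_s=\bar H^{-3^{-s}/2}$ for $0\le s\le m_n$. The intervals $(\theta_s,\theta_s^{1/3}]$ are disjoint. By Lemma~\ref{lm:few}, for one of the values $\theta=\theta_s$ the interval contains none of the numbers $(\log b_i)/\bar H$. Put
\begin{gather*}
I=\{i:\log b_{i+1}>\theta^{1/3}\bar H\},\qquad\log\Lambda=(m_n+1)\theta\bar H,\\
L=\theta^{0.45}\bar H,\qquad A=\lceil\exp(\theta^{0.4}\bar H)\rceil .
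\end{gather*}
Since $m\le m_n=o(\log\log n)$, we have $\log E\le(\log n)^{o(1)}$, whereas $\log(1/\theta)\ge(\log n)^{1-o(1)}$. So $E$ and $m_n$ are at most $\theta^{-o(1)}$. With $K$ as in Proposition~\ref{pr:trans}, it follows that
$$
\log^2n\ll\log\Lambda,\qquad E\log\Lambda\ll K\ll L,\qquad EL\ll\log A,\qquad E\log A\ll H .
$$
Here $\ll$ means that the ratio tends to zero uniformly as $n\to\infty$. By Lemmas \ref{lm:few} and \ref{lm:inherit}, $F$ is $(\Lambda,I)$-regular.

\emph{Step 2: reduction.} Apply Proposition~\ref{pr:gates} with $v=0$, $\sigma=0$ and $\tilde b_{i+1}=A$ for $i\in I$. We get a map $\tilde F=F_{\tilde r,a}$ with the same $\omega$ and $a$. Its visible gaps are close to those of $F$, and its hidden gaps have length at most $\Lambda^2\rho$. So $\tilde F$ is marked by $x_0$. By robustness it is $(\Lambda^2,I)$-regular.

Forward iterates are strictly increasing in $r$. So the same construction, applied to $\tilde F$ with the original partial quotients, returns $F$. Using Proposition~\ref{pr:stable} in both directions we get $|\tilde H-H|\le C\log\Lambda$. Also $\tilde q\le\Lambda A^m\le e^{\tilde H}$.

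Take $h=H-4L$ in Proposition~\ref{pr:stable}. As $F$ is not simple, Lemma~\ref{lm:thin} gives $|\Delta\circ\psi|\le Ce^{-5L}$ on $R_h$. Also $\Lambda^E\eta\le e^{-5L}$. Hence $|\tilde\Delta(\psi(w))|\le\Lambda^Ce^{-H-L}$ for $|w|\le10$. By \eqref{eq:spread} and Cauchy's estimate,
\begin{equation}\label{eq:W}
\max_\R|\tilde\Delta|\le W,\qquad\max_{\tilde J}|\tilde\Delta'|\le W,\qquad\text{where }W=e^{-\bar H-L/2}.
\end{equation}

The fraction $\tilde p/\tilde q$ has at most $C\log n$ partial quotients. At most $m_n$ of them exceed $n^2$, and each of these equals $A$ or is at most $e^{\theta\bar H}$. So for given $\bar H$ and $\theta$ there are at most $\Lambda^2$ possible fractions.

Fix $\bar H$, $\theta$ and this fraction. From now on $F$, $p/q$, $J$ and so on refer to the reduced map. Let $Z$ be the compact set of pairs $(\omega',a')$ for which, with $f=f_{\omega'}$, some $r'$ gives $|F_{r',a'}^q-\id-2\pi p|\le W$ on $\R$. By \eqref{eq:W}, our pair $(\omega,a)$ lies in $Z$.

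\emph{Step 3: two equations.} Apply Proposition~\ref{pr:gates} to the reduced map, without changing the partial quotients. For $y\in J$ let $\Phi_y(v,\sigma)$ be the value at $y$ of the function $\Delta$ of the map $F+v+t(v,\sigma)$. It is holomorphic and bounded by $1$. Proposition~\ref{pr:stable} gives $|\Phi_y(v,0)|\le\Lambda^Ce^{-\bar H}$ for real $v$. Apply the two constants theorem on complexified real lines. It shows that this bound persists, up to a constant factor, at distance $\Lambda^{-E}/\bar H$ from the real points. So the first two derivatives of $\Phi_y(\cdot,0)$ are at most $\Lambda^Ee^{-\bar H}$ on a real ball of radius $\Lambda^{-E}$. The function
$$
\Theta_{y,y'}(v)=e^{\bar H}\Bigl(\frac{\gamma_y\Phi_y(v,0)}{DF^q(y)}-\frac{\gamma_{y'}\Phi_{y'}(v,0)}{DF^q(y')}\Bigr)
$$
has derivative $e^{\bar H}\ell_{y,y'}$ at $0$.

Let $(\omega',a')\in Z$ be such that $v=a'f_{\omega'}-af_\omega$ lies in this ball. By monotonicity in $r$, the map $F_{r',a'}$ equals $F+v+t(v,\sigma)$ for some $|\sigma|\le W$. So $|\Phi_y(v,\sigma)|\le W$. Cauchy's estimate in $\sigma$ gives
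\begin{equation}\label{eq:Theta}
|\Theta_{y,y'}(v)|\le\Lambda^Ee^{-L/2}.
\end{equation}

Consider the pairs $y,y'\in J$ with $y'=y+|J|/2$. Take any one of them, with functional $\ell_1$ and function $\Theta_1$. By Proposition~\ref{pr:trans} and \eqref{eq:W} there is $|j_1|\le C\bar H$ with $|\ell_1(e_{j_1})|\ge e^{-\bar H-CK}$.

The endpoint $x_1=G_{k-1}x_0$ of $J$ continues holomorphically in $v$ as a periodic point, with speed at most $\Lambda^E$. As $|\Delta'(x_1)|\le W$, it follows that $|\ell_{x_0,x_1}(e_{j_1})|\le\Lambda^EW$. Up to sign, this number is the sum of the values of $\ell_{y,y'}(e_{j_1})$ at the two extreme pairs. So by continuity there is a pair, with functional $\ell_2$ and function $\Theta_2$, such that $|\ell_2(e_{j_1})|\le\Lambda^EW$. Proposition~\ref{pr:trans} provides $j_2\ne j_1$, $|j_2|\le C\bar H$, with $|\ell_2(e_{j_2})|\ge e^{-\bar H-CK}$. Since $|a|\ge n^{-11}$ and $K\ll L$,
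\begin{equation}\label{eq:jac}
\Bigl|\det\frac{\partial(\Theta_1,\Theta_2)}{\partial(\omega'_{j_1},\omega'_{j_2})}\Bigr|\ge e^{-CK}
\end{equation}
at $(\omega,a)$. By the bounds on second derivatives, \eqref{eq:jac} holds on the ball of radius $3\varrho$ about $(\omega,a)$, where $\varrho=e^{-C'K}$ and $C'$ is large. Here we use the metric $\|f_{\omega'}-f_\omega\|+|a'-a|$.

\emph{Step 4: measure.} Fix also $j_1$ and $j_2$. Let $Z'$ be the intersection of $Z$ with the union of the open $\varrho$-balls about all pairs $(\omega,a)$ which lead to these data. It is a Borel set. Fix all coordinates except $\omega'_{j_1},\omega'_{j_2},a'$. The resulting section of $Z'$ is covered by $e^{CK}$ small cubes, each lying in one of the balls of radius $3\varrho$. On such a cube the map $(\Theta_1,\Theta_2,a')$ has an $e^{CK}$-Lipschitz inverse. By \eqref{eq:Theta}, the part of $Z'$ in the cube is covered by $Ce^{L/2}$ sets of diameter $e^{CK-L/2}$. So its projection to the $(\omega'_{j_1},\omega'_{j_2})$-plane has area at most $e^{CK-L/2}$.

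By Fubini's theorem, the projection of $Z'$ to the space of $\omega$ has probability at most $e^{CK-L/2}$. Summing over $j_1$, $j_2$ and the fractions gives at most $e^{-L/4}$. Finally, $L\ge\sqrt{\bar H}\ge cn^{1/4}$, and there are at most $n^2$ choices of $\bar H$ and $\theta$.
\end{proof}

\begin{theorem-proof}{thr:main}
For fixed $p,q,d$, the set of $(f,r,a)$ such that $\Delta$ has more than $d$ real zeros modulo $2\pi$, with multiplicity, is closed. Since $r$ and $a$ range over $\sigma$-compact sets, the functions $f$ satisfying the conclusion of the theorem form a Borel set. As $f_0$ is arbitrary, it remains to check that $f_\omega$ belongs to this set almost surely.

Almost surely Proposition~\ref{pr:linear} holds. By Proposition~\ref{pr:prob} and the Borel--Cantelli lemma, almost surely there is $n_0$ such that $\omega\notin\mathcal B_n$ for $n\ge n_0$. Fix such an $\omega$, and let $0<|a|<a_0$ with $a_0$ small. We prove by induction on $q$ that all fractions $p/q$ are nondegenerate and that, for $q\ge q_*$, every map with rotation number $p/q$, marked by a longest gap, is simple.

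For $q<q_*$ this is Proposition~\ref{pr:linear}(b). For $q\ge q_*$ it suffices, by Lemma~\ref{lm:nd}, to prove simplicity. If $|a|\le q^{-10}$, this is Proposition~\ref{pr:linear}(a).

Otherwise $P=|a|^{-1/10}<q$. By Dirichlet's theorem there are $p'$ and $1\le q'\le P$ with $0<|q'p/q-p'|\le1/P$. The map $F^{q'}-2\pi p'$ shifts all points of $O$ in the same direction by at least one gap. It moves no point by more than $2\pi/P+CP|a|\le C/P$. So $n=\lceil1/|J|\rceil\ge c|a|^{-1/10}$. If $a_0$ is small, independently of $q$, then $n\ge n_0$ and $|a|\ge n^{-11}$. The earlier convergents of $p/q$ are nondegenerate by the induction hypothesis. Since $\omega\notin\mathcal B_n$, the map is simple.

Thus there are exactly two periodic trajectories if $q\ge q_*$. There are at most $N$ if $q<q_*$, and none if the rotation number is irrational.
\end{theorem-proof}

\begin{thebibliography}{HSY92}

\bibitem[Chr72]{Ch} J.~P.~R. Christensen. On sets of Haar measure zero in abelian Polish groups. \emph{Israel J. Math.}, 13:255--260, 1972.

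\bibitem[Dou94]{Do} A.~Douady. Does a Julia set depend continuously on the polynomial? In \emph{Complex Dynamical Systems}, Proc. Sympos. Appl. Math. 49. AMS, 1994.

\bibitem[Eps99]{Ep} A.~Epstein. Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality. arXiv:math/9902158.

\bibitem[HSY92]{HSY} B.~Hunt, T.~Sauer and J.~Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.}, 27:217--238, 1992.

\bibitem[Ily02]{Il} Yu.~Ilyashenko. Centennial history of Hilbert's 16th problem. \emph{Bull. Amer. Math. Soc.}, 39:301--354, 2002.

\bibitem[KH01]{KH} V.~Kaloshin and B.~Hunt. A stretched exponential bound on the rate of growth of the number of periodic points for prevalent diffeomorphisms. arXiv:math/0012224.

\bibitem[Koz13]{Ko} O.~Kozlovski. Cyclicity in families of circle maps. arXiv:1303.4245.

\bibitem[LSS17]{LSS} G.~Levin, W.~Shen and S.~van Strien. Transversality for critical relations of families of rational maps: an elementary proof. arXiv:1702.02582.

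\bibitem[MS93]{MS} W.~de Melo and S.~van Strien. \emph{One-Dimensional Dynamics}. Springer, 1993.

\bibitem[Shi26]{Sh} I.~Shilin. Generic families of circle diffeomorphisms have many coexisting periodic orbits. arXiv:2604.16125.

\bibitem[Shi00]{Shi} M.~Shishikura. Bifurcation of parabolic fixed points. In \emph{The Mandelbrot Set, Theme and Variations}, London Math. Soc. Lecture Note Ser. 274. Cambridge Univ. Press, 2000.

\bibitem[Yak85]{Ya} M.~V. Yakobson. Number of periodic trajectories for analytic diffeomorphisms of the circle. \emph{Funct. Anal. Appl.}, 19:79--80, 1985.

\bibitem[Yoc84]{Y1} J.-C. Yoccoz. Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 17:333--359, 1984.

\bibitem[Yoc02]{Y2} J.-C. Yoccoz. Analytic linearization of circle diffeomorphisms. In \emph{Dynamical Systems and Small Divisors}, Lecture Notes in Math. 1784. Springer, 2002.

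\end{thebibliography}

\end{document}
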